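\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,euscript,bbm,palatino}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\AB}{\mathbf{A}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\AS}{\EuScript{A}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}

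\begin{document}

\title{Categorical idempotents without perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hogancamp's theorem that the bar complex of a counital
object is a categorical idempotent. Idempotence, the description of the image,
and uniqueness all come from one elementary lemma. We also correct a left/right
mismatch in the original uniqueness statement, and determine exactly when that
statement holds as printed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{s:intro}

Many of the projectors used in link homology, among them the categorified
Jones--Wenzl projectors of \cite{CK12,Roz14}, come from a single construction
due to Hogancamp \cite{Hog20}. Its input is a morphism $\e:C\to\one$ in an
additive monoidal category such that $\e\star\Id_C$ and $\Id_C\star\e$ are split
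epimorphisms. Its output is the pair of complexes
\[
\PB_C=(\cdots\to C^{\star3}\to C^{\star2}\to\underline{C}),\qquad
\AB_C=(\cdots\to C^{\star2}\to C\to\underline{\one}),
\]
with degree zero underlined. The main theorem \cite[Theorem 3.12]{Hog20} says
that these are complementary idempotents up to homotopy, identifies the
complexes fixed by $\PB_C$, and characterizes the pair.

The proof in \cite{Hog20} has four steps. An explicit contraction of
$\AB_C\star C$ is built from a splitting. It is transferred to $\AB_C\star X$
for retracts $X$ of $C\star X$. It is extended to complexes of such objects by a
homological perturbation theorem from \cite{Hog19}. Finally, uniqueness is
obtained by tensoring two candidates together.

Our starting point is that the formula for the differential of $\AB_C$ already
says
\[
\e\star\Id_{\AB_C}\ \simeq\ 0,
\]
and that the homotopy consists of identity maps. A complex $Y$ with
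$\e\star\Id_Y\simeq0$ receives only null-homotopic maps from bounded above
complexes of left $C$-projectives. Applied to the identity map of
$\AB_C\star X$, this one fact replaces the first three steps. Applied to maps
into $\AB_C$, it gives a universal property of $\PB_C$, which replaces the
fourth. Beyond the triangulated structure of the homotopy category, the proof
quotes nothing.

\subsection{Summary}

Section \ref{s:setup} fixes terminology. Section \ref{s:proof} states and proves
the main theorem (Theorem \ref{thm:main}). Section \ref{s:examples}, which is
not needed for the proof, examines the hypotheses of the uniqueness statement.

\begin{remark}\label{rmk:mismatch}
Parts (1)--(3) of Theorem \ref{thm:main} are parts (1)--(3) of
\cite[Theorem 3.12]{Hog20}. Part (4) of the latter characterizes
$(\PB_C,\AB_C)$ by three conditions (U1), (U2), (U3). Read as a statement about
arbitrary pairs of complexes, it is false (Example \ref{ex:matrices}): (U3) asks
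for left projectivity, while the argument in \cite{Hog20} uses right
projectivity. One can repair it by changing the side in (U2), by changing the
side in (U3), or by keeping all three conditions and considering only idempotent
decompositions of $\one$. We prove all three versions. We also show that the
unrepaired statement holds if and only if every left $C$-projective is right
$C$-projective (Proposition \ref{prop:literal}).
\end{remark}

\subsection{Some remarks on the proof}

The theorem is Hogancamp's, and the method is that of classical relative
homological algebra \cite{Hoc56,EM65}. The induction in Lemma
\ref{lemma:comparison} is the usual proof of the comparison theorem for
projective resolutions; see \cite{BB69} for cotriples and \cite[\S 2]{CH02} for
projective classes in abelian categories. The homotopy in Lemma
\ref{lemma:shift} is the familiar extra degeneracy of a bar construction, with
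the splitting left out.

The closest precedent is \cite[\S 2]{Hog17}. There Hogancamp shows that a
projective resolution $\PB$ of the trivial module of $\mathbb{Z}/2$ is
idempotent by noting that $\PB\otimes\Cone(\PB\to\one)$ is a bounded above
acyclic complex of projectives. Projective resolutions are also used in
\cite{HRW24} to treat Rozansky's bottom projector. What we add is that the
condition $\e\star\Id_Y\simeq0$ can stand in for acyclicity in any additive
monoidal category. It needs no kernels and no comultiplication, and it passes
from $Y$ to $Y\star X$ with no flatness assumption. For counital idempotents in
dg monoidal categories, which we do not consider, see \cite[Appendix A]{Hog25}.

\section{Counital objects and complexes}
\label{s:setup}

We use the terminology of \cite{Hog20}. Fix a commutative ring $\kk$ and an
additive $\kk$-linear monoidal category $(\AS,\star,\one)$. Associators and
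unitors are suppressed.

\subsection{Counital objects}

\begin{definition}
Let $\e:C\to\one$ be a morphism in $\AS$. An object $X$ is \emph{left
$C$-projective} if $\e\star\Id_X:C\star X\to X$ has a right inverse, and
\emph{right $C$-projective} if $\Id_X\star\e$ has one. We call $(C,\e)$
\emph{counital} if $C$ itself is both left and right $C$-projective.
\end{definition}

\begin{observation}\label{obs:ideal}
If $a$ is a right inverse of $\e\star\Id_X$, then $a\star\Id_Y$ is a right
inverse of $\e\star\Id_{X\star Y}$. Thus the left $C$-projectives are closed
under $-\star Y$ for every $Y\in\AS$. They are also closed under finite direct
sums.
\end{observation}

\subsection{Complexes}

\emph{All complexes are bounded above.} Differentials are written $\delta$ and
raise degree by one, and objects of $\AS$ are placed in degree zero. Write
$\KC=\KC^-(\AS)$ for the homotopy category, and $\simeq$ for homotopy of maps
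and homotopy equivalence of complexes. The category $\KC$ is triangulated, and
the usual tensor product of complexes makes it monoidal, with $\star$ preserving
cones in each variable.

The notation $(\AB\to\PB)$ stands for the cone of a chain map $\AB[-1]\to\PB$.
By rotation, there is an equivalence $\one\simeq(\AB\to\PB)$ if and only if
there is a distinguished triangle
\begin{equation}\label{eq:triangle}
\PB\xrightarrow{\ q\ }\one\xrightarrow{\ \eta\ }\AB\longrightarrow\PB[1].
\end{equation}

\subsection{Complementary idempotents}

A chain map $q:\PB\to\one$ makes $\PB$ an \emph{idempotent coalgebra} if
$\PB\star\Cone(q)$ and $\Cone(q)\star\PB$ are contractible. A chain map
$\eta:\one\to\AB$ makes $\AB$ an \emph{idempotent algebra} if
$\AB\star\Cone(\eta)$ and $\Cone(\eta)\star\AB$ are contractible. In a triangle
\eqref{eq:triangle} we have $\Cone(q)\simeq\AB$ and $\Cone(\eta)\simeq\PB[1]$,
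so both conditions amount to
\begin{equation}\label{eq:orthogonal}
\AB\star\PB\ \simeq\ 0\ \simeq\ \PB\star\AB.
\end{equation}
When this holds, $\PB$ and $\AB$ are called \emph{complementary}, and are said
to form an \emph{idempotent decomposition} of $\one$.

\section{Proving idempotence}
\label{s:proof}

\subsection{The complexes associated to $C$}
\label{ss:complexes}

Given $\e:C\to\one$, let
\[
b_n:=\sum_{i=0}^{n-1}(-1)^i\,\Id_C^{\star i}\star\e\star\Id_C^{\star(n-1-i)}
\ :\ C^{\star n}\to C^{\star(n-1)}\qquad(n\geq1),
\]
and put $b_0:=0$. Separating the first term of the sum from the others gives
\begin{equation}\label{eq:recursion}
b_{n+1}+\Id_C\star b_n\ =\ \e\star\Id_{C^{\star n}}\qquad(n\geq0).
\end{equation}
The terms of $b_n\circ b_{n+1}$ cancel in pairs, so we have complexes
\[
\PB_C:=\bigl(\cdots\xrightarrow{b_4}C^{\star3}\xrightarrow{b_3}C^{\star2}
\xrightarrow{b_2}\underline{C}\bigr),\qquad
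\AB_C:=\bigl(\cdots\xrightarrow{b_3}C^{\star2}\xrightarrow{b_2}C
\xrightarrow{b_1}\underline{\one}\bigr),
\]
and $\e$ defines a chain map $p:\PB_C\to\one$.

Changing the signs of some components of a differential does not change the
isomorphism class of a complex. Hence $\AB_C\cong\Cone(p)$, which is the
definition of $\AB_C$ in \cite{Hog20}. For the same reason, reversing the order
of $\star$, which replaces $b_n$ by $(-1)^{n-1}b_n$, preserves $(\PB_C,p)$ and
$\AB_C$ up to isomorphism. So every statement we prove has a \emph{mirror image}
with left and right exchanged.

\begin{lemma}\label{lemma:shift}
The chain map $\e\star\Id_{\AB_C}:C\star\AB_C\to\AB_C$ is null-homotopic.
\end{lemma}

\begin{proof}
For $n\geq0$, both $(C\star\AB_C)^{-n}$ and $(\AB_C)^{-n-1}$ equal
$C^{\star(n+1)}$. Let $t$ consist of the identity maps between them. Then
\eqref{eq:recursion} reads $\delta t+t\delta=\e\star\Id_{\AB_C}$.
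\end{proof}

\subsection{The main theorem}

Consider the following conditions on a pair of complexes $(\PB,\AB)$. The
unprimed ones are those of \cite{Hog20}, and the primed ones are their mirror
images.
\begin{itemize}
\item[(U1)] $\one\simeq(\AB\to\PB)$.
\item[(U2)] $\AB\star C\simeq0$.
\item[(U2$'$)] $C\star\AB\simeq0$.
\item[(U3)] Every chain object of $\PB$ is left $C$-projective.
\item[(U3$'$)] Every chain object of $\PB$ is right $C$-projective.
\end{itemize}

\begin{theorem}[Hogancamp; see Remark \ref{rmk:mismatch}]\label{thm:main}
Suppose $(C,\e)$ is counital, and let $X\in\KC$.
\begin{enumerate}
\item The complexes $\PB_C$ and $\AB_C$ are an idempotent coalgebra and its
complementary idempotent algebra.
\item Each of the conditions $\PB_C\star X\simeq X$ and $\AB_C\star X\simeq0$
holds exactly when $X$ is homotopy equivalent to a complex of left
$C$-projectives.
\item Each of the conditions $X\star\PB_C\simeq X$ and $X\star\AB_C\simeq0$
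holds exactly when $X$ is homotopy equivalent to a complex of right
$C$-projectives.
\item Each of the following lists characterizes $(\PB_C,\AB_C)$, up to homotopy
equivalence, among all pairs $(\PB,\AB)$:
\begin{enumerate}
\item \textup{(U1), (U2$'$), (U3)};
\item \textup{(U1), (U2), (U3$'$)};
\item \textup{(U1), (U2), (U3)}, and $\PB\star\AB\simeq0$.
\end{enumerate}
In particular, it is the only idempotent decomposition of $\one$ satisfying
\textup{(U2)} and \textup{(U3)}.
\end{enumerate}
\end{theorem}

All four parts rest on the next lemma. Let $\LC\subset\KC$ be the full
subcategory of complexes of left $C$-projectives.

\begin{lemma}\label{lemma:comparison}
If $Y$ is a complex with $\e\star\Id_Y\simeq0$, then $\Hom_\KC(Q,Y)=0$ for all
$Q\in\LC$.
\end{lemma}

\begin{proof}
Write $\e\star\Id_Y=\delta t+t(\Id_C\star\delta)$, and let $f:Q\to Y$ be a chain
map. We construct $h^k:Q^k\to Y^{k-1}$ with $f^k=\delta h^k+h^{k+1}\delta$ by
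descending induction on $k$, starting with $h^k=0$ above the top degree of $Q$.
Suppose this has been done in degrees $>k$, and put $g:=f^k-h^{k+1}\delta$. Then
\[
\delta g=(f^{k+1}-\delta h^{k+1})\delta=h^{k+2}\delta\delta=0.
\]
Let $a$ be a right inverse of $\e\star\Id_{Q^k}$, and set
$h^k:=t(\Id_C\star g)a$. Then
\[
\delta h^k
=(\e\star\Id_{Y^k})(\Id_C\star g)a-t(\Id_C\star\delta g)a
=g(\e\star\Id_{Q^k})a
=g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(2) Suppose $X$ is equivalent to an object of $\LC$; we may assume $X\in\LC$.
The chain objects of $Y:=\AB_C\star X$ are finite sums of objects
$C^{\star n}\star X^k$ with $n\geq0$, so $Y\in\LC$ by Observation
\ref{obs:ideal}. Also
$\e\star\Id_Y=(\e\star\Id_{\AB_C})\star\Id_X\simeq0$ by Lemma
\ref{lemma:shift}. Lemma \ref{lemma:comparison} with $Q=Y$ gives
$\Id_Y\simeq0$, that is, $\AB_C\star X\simeq0$.

Next, $\AB_C\star X\simeq0$ implies $\PB_C\star X\simeq X$, since
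$\AB_C\star X\cong\Cone(p\star\Id_X)$. Finally, $\PB_C\star X\simeq X$ implies
that $X$ is equivalent to an object of $\LC$, since $\PB_C\star X\in\LC$ by
Observation \ref{obs:ideal}.

(3) This is the mirror image of (2).

(1) The chain objects of $\PB_C$ are left and right $C$-projective, so (2) and
(3) with $X=\PB_C$ give \eqref{eq:orthogonal}.

(4) The pair $(\PB_C,\AB_C)$ satisfies (U2) and (U2$'$) by (2) and (3) with
$X=C$, and we have already seen that it satisfies the other conditions.

Now let $(\PB,\AB)$ satisfy (U1), (U3), and
\begin{equation}\label{eq:null}
\e\star\Id_\AB\simeq0.
\end{equation}
Choose a triangle \eqref{eq:triangle}. For $Q\in\LC$, Lemma
\ref{lemma:comparison} gives $\Hom_\KC(Q[1],\AB)=0=\Hom_\KC(Q,\AB)$, so
composition with $q$ is a bijection
\[
\Hom_\KC(Q,\PB)\ \xrightarrow{\ \cong\ }\ \Hom_\KC(Q,\one).
\]
In other words, $(\PB,q)$ represents the functor $\Hom_\KC(-,\one)$ on $\LC$. By
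Lemma \ref{lemma:shift} this applies to $(\PB_C,p)$ as well. Hence there is a
unique isomorphism $u:\PB\to\PB_C$ in $\KC$ with $pu=q$, and passing to cones
gives $\AB\simeq\AB_C$.

In case (a), condition \eqref{eq:null} holds because its source $C\star\AB$ is
contractible. Case (b) is the mirror image of case (a). In case (c), (U2) says
that $q\star\Id_C$ is invertible in $\KC$. Since
$\e\circ(q\star\Id_C)=q\circ(\Id_\PB\star\e)$, it follows that $\e$ factors
through $\PB$ in $\KC$. Therefore $\e\star\Id_\AB$ factors through
$\PB\star\AB\simeq0$, and \eqref{eq:null} holds again.
\end{proof}

\begin{remark}
Lemmas \ref{lemma:shift} and \ref{lemma:comparison} hold for an arbitrary
morphism $\e:C\to\one$. Counitality enters only to ensure that the objects
$C^{\star n}$, $n\geq1$, are projective. In particular, part (2) needs only a
right inverse of $\e\star\Id_C$.
\end{remark}

\section{Examples}
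\label{s:examples}

We now show that the change made in part (4) of the theorem was necessary, and
identify the counital objects for which it can be dispensed with.

\subsection{A failure of uniqueness}

\begin{example}\label{ex:matrices}
Let $\kk$ be a field, let $R=\kk\times\kk$, and let $\AS$ be the category of
bimodules over the $\kk$-algebra $R$, with $\star=\otimes_R$. The four
one-dimensional bimodules $E_{ij}$ multiply like matrix units, and
$\one=E_{11}\oplus E_{22}$. The inclusion of $C:=E_{11}$ into $\one$ is a
counit. Both $E_{11}$ and $E_{12}$ are left $C$-projective, and
$E_{22}\star C=0=E_{12}\star C$. Hence the two pairs
\[
(\PB,\AB)=(E_{11},\ E_{22})\qquad\text{and}\qquad
(\PB,\AB)=(E_{11}\oplus E_{12},\ E_{22}\oplus E_{12}[1])
\]
satisfy (U1), (U2), (U3), where $q$ is the inclusion on $E_{11}$ and zero on
$E_{12}$. They are not homotopy equivalent, since their homology differs.
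\end{example}

\subsection{When the original conditions suffice}

\begin{proposition}\label{prop:literal}
Let $(C,\e)$ be counital. Conditions \textup{(U1), (U2), (U3)} characterize
$(\PB_C,\AB_C)$ up to homotopy equivalence among all pairs of complexes if and
only if every left $C$-projective object is right $C$-projective.
\end{proposition}

\begin{proof}
If every left $C$-projective is right $C$-projective, then (U3) implies (U3$'$),
and Theorem \ref{thm:main}(4b) applies.

Otherwise, choose $X\in\AS$ which is left but not right $C$-projective, and put
$N:=X\star\AB_C$. Then $N\in\LC$ and $N\star C\simeq0$. So the pair
$(\PB_C\oplus N,\ \AB_C\oplus N[1])$, with $q=(p,0)$, satisfies (U1), (U2),
(U3). The complex $N$ is not contractible, because its last differential
$\Id_X\star\e$ has no right inverse. By Theorem \ref{thm:main}(1) we have
$\PB_C\star\AB_C\simeq0$, hence $\AB_C\star\AB_C\simeq\AB_C$ and
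\[
(\PB_C\oplus N)\star\AB_C\ \simeq\ N\ \not\simeq\ 0\ \simeq\ \PB_C\star\AB_C.
\]
Thus $\PB_C\oplus N\not\simeq\PB_C$.
\end{proof}

\begin{example}
If $\AS$ is braided, then $\e\star\Id_X$ and $\Id_X\star\e$ differ by an
isomorphism, so the criterion holds. It also holds for the Temperley--Lieb
objects $C_{n,k}$ of \cite[\S 5.2]{Hog20}, whose left and right projectives are
shown there to coincide. In these cases the uniqueness statement of
\cite{Hog20} is correct as printed.
\end{example}

\begin{example}
Let $\kk$ be a field, let $\AS$ be the category of bimodules over $R=\kk[x]$,
and let $C=R\otimes_\kk R$ with $\e$ the multiplication map, so that $\PB_C$ is
the two-sided bar complex. The bimodule $X=C\star(R/xR)$ is left $C$-projective.
It is nonzero and $x$ acts on it by zero from the right, whereas
$X\star C=X\otimes_\kk R$ is a free right module. So $X$ is not right
$C$-projective, and (U1), (U2), (U3) alone do not determine the bar complex of
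$\kk[x]$.
\end{example}

\begin{thebibliography}{HRW24}
\small

\bibitem[BB69]{BB69}
M.~Barr and J.~Beck, \emph{Homology and standard constructions}, in: Seminar on
Triples and Categorical Homology Theory, Lecture Notes in Math.\ 80, Springer,
1969, 245--335.

\bibitem[CH02]{CH02}
J.~D.~Christensen and M.~Hovey, \emph{Quillen model structures for relative
homological algebra}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 133 (2002),
261--293.

\bibitem[CK12]{CK12}
B.~Cooper and V.~Krushkal, \emph{Categorification of the Jones--Wenzl
projectors}, Quantum Topol.\ 3 (2012), 139--180.

\bibitem[EM65]{EM65}
S.~Eilenberg and J.~C.~Moore, \emph{Foundations of relative homological
algebra}, Mem.\ Amer.\ Math.\ Soc.\ 55 (1965).

\bibitem[Hoc56]{Hoc56}
G.~Hochschild, \emph{Relative homological algebra}, Trans.\ Amer.\ Math.\ Soc.\
82 (1956), 246--269.

\bibitem[Hog17]{Hog17}
M.~Hogancamp, \emph{Idempotents in triangulated monoidal categories},
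arXiv:1703.01001.

\bibitem[Hog19]{Hog19}
M.~Hogancamp, \emph{Homological perturbation theory with curvature},
arXiv:1912.03843.

\bibitem[Hog20]{Hog20}
M.~Hogancamp, \emph{Constructing categorical idempotents}, arXiv:2002.08905.

\bibitem[Hog25]{Hog25}
M.~Hogancamp, \emph{Envelopes and the bar complex}, arXiv:2501.00122.

\bibitem[HRW24]{HRW24}
M.~Hogancamp, D.~E.~V.~Rose, and P.~Wedrich, \emph{Bordered invariants from
Khovanov homology}, arXiv:2404.06301.

\bibitem[Roz14]{Roz14}
L.~Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl
projector}, Fund.\ Math.\ 225 (2014), 305--326.

\end{thebibliography}

\end{document}
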